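\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\g{\mathfrak{g}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\I{\mathbb{I}}
\def\wI{\I_{\circ}}
\def\bI{\I_{\bullet}}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\bS{\mathbb{S}}
\def\U{\mathrm{U}}
\def\Ui{\mathrm{U}^\imath}
\def\hU{\widehat{\mathrm{U}}}
\def\dU{\dot{\mathrm{U}}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bB{\mathbf{B}}
\def\TT{\mathbf{T}}
\def\tT{\widetilde{T}}
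\def\bs{\mathbf{r}}
\def\bw{w_\bullet}
\def\bbw{{\boldsymbol{w}}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\vs{\varsigma}
\def\vt{\vartheta}
\def\Up{\Upsilon}
\def\ov{\overline}
\def\id{\mathrm{id}}
\def\Fr{\mathrm{Fr}}
\def\sgn{\mathrm{sgn}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Relative braid group symmetries as twisted conjugations]{Relative braid group symmetries as twisted conjugations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song and Zhang showed that the relative braid group symmetries of an $\imath$quantum group of finite type preserve a localized integral form, and hence act on a Poisson homogeneous space $K^\perp\backslash G^*$. They described this action geometrically for quasi-split pairs. We prove a closed formula, uniform in the type and free of denominators, which expresses each symmetry as a twisted conjugation of the tensor $K$-matrix. At $q=1$ it gives a geometric description for all symmetric pairs. At a root of unity of any order it shows that the symmetries preserve the Frobenius subalgebra. It also settles the conjecture of Song and Zhang that the symmetries commute with the quantum Frobenius map. The conjecture holds except in one family of cases, where an explicit sign must be inserted.
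\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\U$ be the quantum group of a complex semisimple Lie algebra $\g$, and put $\A=\Z[q^{\pm1/2}]$. The De Concini--Kac--Procesi form $\U_\A$ is stable under Lusztig's symmetries $T_i$. At $q=1$ it becomes the coordinate algebra of the dual Poisson--Lie group $G^*$, on which $T_i$ is an explicit matrix operation. The same algebra, with the same action, reappears as the Frobenius center at an odd root of unity \cite{DCKP92,DCP93}.

Let $(\U,\Ui)$ be the quantum symmetric pair attached to a Satake diagram $(\I=\bI\cup\wI,\tau)$, with involution $\theta$. Wang and Zhang \cite{WZ23} constructed relative braid group symmetries $\TT_i$ of $\Ui$. Song \cite{So24} proved that $\Ui_\A=\Ui\cap\U_\A$ specializes to the coordinate algebra of a Poisson homogeneous space $\X=K^\perp\backslash G^*$. Song and Zhang then obtained the following results.
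\begin{itemize}
\item[(i)] After $1+q$ and certain quantum integers are inverted, the integral form has a PBW basis and is preserved by the $\TT_i$. Hence the $\TT_i$ induce Poisson automorphisms $\sigma_i^\imath$ of $\X$ \cite[Theorems 1 and 2]{SZ25}.
\item[(ii)] If $\bI=\emptyset$, then $\sigma^\imath_i$ has a geometric description through an embedding $\X\to G^*$ \cite[Theorem 3]{SZ25}.
\item[(iii)] If $\bI=\emptyset$, then $\TT_i$ commutes with the quantum Frobenius map at odd roots of unity. They conjectured this for all Satake diagrams \cite[Introduction]{SZ26}.
\end{itemize}

\subsection{Goal}
The proof of (i) runs through the list of rank two formulas for $\TT_i$, and does not say how $\TT_i$ acts on a set of algebra generators of the integral form. We strengthen (i) to a single formula for this action. It has no denominators, so it can be specialized at any value of $q$. We use it to remove the hypothesis $\bI=\emptyset$ from (ii) and (iii).

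\subsection{A closed formula on the integral form}
Let $\cR$ be the $R$-matrix, $\Up$ the quasi $K$-matrix, and $\vt$ the quantization of $\theta$ defined in \eqref{eq:vt}. Write $X^\vt=(\id\otimes\vt)(X)$. The tensor $K$-matrix is
\[
\bS=\cR\,(1\otimes\Up)\,\cR_{21}^\vt .
\]
Its Gauss decomposition has a rank one factor $\Xi_i$ for each $i$; see \eqref{eq:Xi}. Let $\tT_i$ be Lusztig's operator for the relative simple reflection $\bs_i$, rescaled in type AIV as in \eqref{eq:tT}. Put $\A_0=\A[\sqrt{-1}]$ if there is a rank one subdiagram of type AIV$_n$ with $n$ odd, and $\A_0=\A$ otherwise. In the first case $\sqrt{-1}$ occurs in the definition of $\TT_i$.

\begin{thmintro}[Theorems \ref{thm:basis}, \ref{thm:formula} and \ref{thm:int}]\label{thm:1}
Let $(\U,\Ui)$ be of arbitrary finite type.
\begin{itemize}
\item[(1)] The $\A$-algebra $\Ui_\A$ is generated by its Cartan part and the matrix coefficients of $\bS$ on Lusztig's lattices. It has a PBW basis.
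\item[(2)] On these generators $\TT_i$ is given by
\begin{equation}\label{eq:main}
(\TT_i^{-1}\otimes\Ad\tT_i^{-1})(\bS)=\Xi_i^{-1}\;\bS\;\Xi_i^\vt .
\end{equation}
In particular, $\TT_i^{\pm1}$ preserve $\Ui_{\A_0}$.
\end{itemize}
\end{thmintro}

The idea is that $\bS$ intertwines $\Delta(x)$ and $\Delta(x)^\vt$, not only for $x\in\Ui$, but also for the operator which implements $\TT_i^{-1}$ on modules. The coproduct of that operator is computed by $\Xi_i$.

The element $\bS$ is not new; see \cite{KS09,Ko20,AV25}. Its unipotent Gauss factor is the tensor quasi $K$-matrix of Bao and Wang \cite{BW18}, which Kolb and Yakimov \cite{KY26} express through the Letzter map. The invariance without localization was expected for quasi-split types in \cite[Remark 3.8]{SZ25}; for braid invariant integral bases in those types, see \cite{LP25,CLPRW}. Here it is a by-product of \eqref{eq:main}.

\subsection{Braid group actions on the Poisson homogeneous space}
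Let $G$ be the adjoint group of $\g$, and $P^-$ the negative parabolic subgroup of type $\bI$. Let $H^\imath$ be the quotient of the maximal torus by its maximal $\theta$-split subtorus. For $x=K^\perp(b_+,b_-)\in\X$, let $t(x)\in H^\imath$ be the class of the torus part of $b_+$, and put
\[
S(x)=\theta(b_+)^{-1}b_-\in P^- .
\]
The map $S$ appears in \cite{SZ26}. Let $n_i\in G^\theta$ be the representative of $\bs_i$ in \eqref{eq:tT}, and put $U_i^\pm=U^\pm\cap n_iU^\mp n_i^{-1}$.

\begin{thmintro}[Proposition \ref{prop:psi} and Theorem \ref{thm:geom}]\label{thm:2}
For every Satake diagram, $\psi=(t,S):\X\to H^\imath\times G$ is a closed embedding. Let $i\in\wI$, and write $S(x)=uS'$ with $u\in U_i^-$ and $S'\in P^-\cap n_iP^-n_i^{-1}$. Then
\[
\psi(\sigma_i^\imath x)=\big(\bs_i\,t(x),\ n_i^{-1}S'\,\theta(u)\,n_i\big).
\]
\end{thmintro}

For $\bI=\emptyset$ this recovers (ii). For $\bI\neq\emptyset$ the mechanism behind (ii) is unavailable, because $\X$ is not a symmetric space of $G^*$ (Proposition \ref{prop:nogo}). Formulas of this shape go back to Dubrovin \cite{Du94} in type AI; see also \cite{MR08}. Chekhov and Mazzocco \cite{CM13} found classical and quantum matrix formulas for block triangular bilinear forms, which cover types AI and AII.

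\subsection{Braid group actions at roots of unity}
Specialize $q^{1/2}$ to a root of unity $v$. Let $Z_v\subset\U_v$ be the Frobenius subalgebra, and put $Z_v^\imath=\Ui_v\cap Z_v$.

\begin{thmintro}[Theorems \ref{thm:any} and \ref{thm:frob}]\label{thm:3}
Let the Satake diagram be arbitrary.
\begin{itemize}
\item[(1)] For $v$ of any order, $\TT_i(Z_v^\imath)=Z_v^\imath$, and \eqref{eq:main} gives the action on a generating set of $Z^\imath_v$.
\item[(2)] Let $v$ have odd order $\ell$, prime to $3$ if $\g$ has a factor $G_2$. Let $\Fr:\C[\X]\to Z_v^\imath$ be the quantum Frobenius map. Then
\[
\TT_i\circ\Fr=\Fr\circ\TT_i,
\]
unless $\ell\equiv3\pmod 4$ and $i$ is of type $\mathrm{AIV}_n$ with $n$ odd. In that case the identity is false, and it holds after inserting an explicit sign automorphism.
\end{itemize}
\end{thmintro}

For the orders not covered by (2), the algebra $Z^\imath_v$ need not be commutative, and we do not identify it geometrically.

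\subsection{Organization}
Section \ref{sec:pre} fixes notation and states the results that we quote. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:K}, \ref{sec:geom} and \ref{sec:root}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum groups}
Let $\alpha_i$ ($i\in\I$) be the simple roots of $\g$. Let $(\cdot,\cdot)$ be the invariant form for which short roots have square length $2$, and put $q_\beta=q^{(\beta,\beta)/2}$ and $q_i=q_{\alpha_i}$. For $J\subset\I$ let $w_J$ be the longest element of $W_J$. Write $w_0=w_\I$ and $w_0\alpha_i=-\alpha_{\tau_0i}$. Fix a pinning $(H,B^\pm,x_i,y_i)$ of $G$, with Chevalley generators $e_i,f_i$ and unipotent radicals $U^\pm$. The elements $\dot s_i=x_i(1)y_i(-1)x_i(1)$ define representatives $\dot w$ for $w\in W$.

Let $\U$ be the quantum group over $\C(q^{1/2})$, with the generators $\bE_i,\bF_i,K_\mu$ ($\mu\in\Z\I$) of \cite{Lus93}. Put $K_i=K_{\alpha_i}$. We give $\bE_i$ the weight $\alpha_i$, and use
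\[
\Delta(\bE_i)=\bE_i\otimes1+K_i\otimes\bE_i,\qquad \Delta(\bF_i)=1\otimes\bF_i+\bF_i\otimes K_i^{-1}.
\]
The coproduct $\ov\Delta$ is obtained by inverting $K_i$ in these two formulas. Let $\U_J$ be the subalgebra generated by $\bE_j,\bF_j,K_j^{\pm1}$ for $j\in J$. Put $T_i=T''_{i,+1}$. Then
\begin{equation}\label{eq:Tw0}
T_{w_0}^{-1}(\bF_{\tau_0i})=-\bE_iK_i,\qquad T_{w_0}^{-1}(\bE_{\tau_0i})=-K_i^{-1}\bF_i .
\end{equation}
As in \cite{SZ25}, set $F_i=q_i^{1/2}(q_i-q_i^{-1})\bF_i$ and $E_i=q_i^{-1/2}(q_i^{-1}-q_i)\bE_i$.

A reduced expression $w_0=s_{i_1}\cdots s_{i_m}$ gives positive roots $\beta_1,\dots,\beta_m$ and root vectors $F_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})$, and likewise $E_{\beta_k}$, $\bF_{\beta_k}$, $\bE_{\beta_k}$. For $\ba\in\N^m$ put
\[
F^\ba=F_{\beta_m}^{a_m}\cdots F_{\beta_1}^{a_1},\qquad \bE^{(\ba)}=\bE_{\beta_m}^{(a_m)}\cdots\bE_{\beta_1}^{(a_1)},
\]
and define $E^\ba$ and $\bF^{(\ba)}$ in the same way. For a ring $\A\subset R\subset\C(q^{1/2})$, let $\U_R$ be the free $R$-module with basis $F^\ba K_\mu E^\bb$. It is an algebra and is independent of the reduced expression \cite{DCP93,BG17}. Lusztig's modified integral form, with divided powers, is denoted by $\dU_R$.

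\subsection{Operators on modules}
A \emph{module} is a finite-dimensional $\U$-module of type $1$ with weights in $\Z\I$. The simple module $V(\lambda)$ has a Lusztig lattice $V(\lambda)_\A$. We use the following standard fact.
\begin{itemize}
\item[(L)] If $\lambda$ is large compared with $\mu$, the $\bE^{(\ba)}$ of weight $\mu$ send the lowest weight vector to a basis of a weight space of $V(\lambda)_\A$. The same holds for the $\bF^{(\ba)}$ and the highest weight vector.
\end{itemize}

Let $\hU=\prod_\lambda\End V(\lambda)$. It contains $\U$, the series $\sum_\mu x_\mu$ with $x_\mu\in\U^+_\mu$, and all functions of the weight, such as the projections $1_\mu$ and the elements of $H$. It also contains Lusztig's operators $T_i$, with $T_iuT_i^{-1}=T_i(u)$. An element of $\hU$ is \emph{$R$-integral} if it acts on each module as some element of $\dU_R$.

A natural operator $X$ on tensor products of two modules, for example $\Delta(x)$ with $x\in\hU$, gives an element $X_V\in\hU\otimes\End V$ for each module $V$. The matrix entries of $X_V$ are the \emph{coefficients} of $X$ on $V$. We call $X$ \emph{$R$-integral} if every $X_V$ lies in the image of $\U_R\otimes\dU_R$. For a series $X=\sum_\mu X_\mu$ with $X_\mu\in\hU\otimes\U^+_\mu$, its \emph{truncation} to $J\subset\I$ is $X_J=\sum_{\mu\in\N J}X_\mu$.

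The quasi $R$-matrix is \cite[8.30]{Jan96}
\begin{equation}\label{eq:Theta}
\Theta=\sum_\ba\kappa_\ba\,F^\ba\otimes\bE^{(\ba)}=\sum_\ba\kappa'_\ba\,\bF^{(\ba)}\otimes E^\ba ,
\end{equation}
where $\kappa_\ba=\prod_k(-1)^{a_k}q_{\beta_k}^{-a_k^2/2}$ and $\kappa'_\ba=\prod_kq_{\beta_k}^{a_k-a_k^2/2}$. Put $\Pi=\sum_\mu K_\mu\otimes1_\mu$ and $\cR=\Theta\Pi^{-1}$. Both $\cR$ and its flip $\cR_{21}$ are $\A$-integral. For $u\in\U_J\U^0$ and $x\in\hU$ we have
\begin{gather}
\Delta(u)\Theta_J=\Theta_J\ov\Delta(u),\qquad \Delta(x)\cR=\cR\Delta^{\rm op}(x),\label{eq:R}\\
\Delta(T_{w_J}^{-1})=\Theta_J\,(T_{w_J}^{-1}\otimes T_{w_J}^{-1});\label{eq:DT}
\end{gather}
see \cite[4.1.2, 5.3.4, 32.1.5]{Lus93} and \cite{KR90}.

\subsection{Quantum symmetric pairs}
Fix a Satake diagram $(\I=\bI\cup\wI,\tau)$. A subscript $\bullet$ stands for $J=\bI$. Put $\theta=-\bw\tau$ on $\Z\I$. The involution $\tau_0$ commutes with $\tau$ and preserves $\bI$. Let $Y^\imath=(\Z\I)^\theta$, and let $\U^{\imath0}$ be the span of the $K_\mu$ with $\mu\in Y^\imath$. We take a reduced expression of $w_0$ which begins with one of $\bw$. Call $\bb\in\N^m$ \emph{black} if $E^\bb\in\U_\bullet^+$.

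For $i\in\wI$ put $\I_{\bullet,i}=\bI\cup\{i,\tau i\}$ and $\bs_i=w_{\I_{\bullet,i}}\bw$. We say that $i$ is \emph{of type $\mathrm{AIV}_n$} if $\tau i\ne i$ and $\bw\alpha_i\neq\alpha_i$. In this case $i$ and $\tau i$ are the ends of a component of type $A_n$ of $\I_{\bullet,i}$, with $n\geq3$, and $\bs_i$ is the reflection in its highest root $\delta_i=\alpha_i-\theta\alpha_i$.

Following \cite{SZ25}, choose signs $c_i$ ($i\in\wI$) with $c_ic_{\tau i}=(-1)^n$ if $i$ is of type AIV$_n$, and $c_i=-1$ otherwise. The algebra $\Ui$ is generated by $\U_\bullet\U^{\imath0}$ and the elements
\[
\bB_i=\bF_i+\vs_i\,T_{\bw}(\bE_{\tau i})K_i^{-1},\qquad \vs_i=c_i\,q^{-(\alpha_i,\alpha_i-\theta\alpha_i)/2}\qquad(i\in\wI).
\]
Put $\bB_j=\bF_j$ for $j\in\bI$, and $B_i=q_i^{1/2}(q_i-q_i^{-1})\bB_i$. Set $\Ui_R=\Ui\cap\U_R$. We also need the algebra $\Ui_\diamond$ defined with all $c_i=-1$. The rest of this subsection, and Sections \ref{sec:vt}--\ref{sec:PBW}, apply to it as well.

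The algebra $\Ui$ is a right coideal. More precisely, for $i\in\wI$,
\begin{equation}\label{eq:DB}
\Delta(\bB_i)=\bB_i\otimes K_i^{-1}+1\otimes\bF_i+c_i\,(K_{\tau i}K_i^{-1}\otimes1)M_i ,
\end{equation}
where $M_i\in\sum_{\nu\in\N\bI}\U_\bullet\otimes\U^+_{\alpha_{\tau i}+\nu}K_i^{-1}$ is independent of the signs \cite[\S5]{Ko14}.

The \emph{height} of a weight will mean the sum of its coefficients at the $\alpha_i$ with $i\in\wI$. The \emph{lowest term} of a nonzero element of $\U$ is its nonzero component of least height. By \cite[Proposition 6.2]{Ko14}, replacing $\bF_i$ by $\bB_i$ in a monomial basis of $\U^-$ gives a basis of $\Ui$ over $\U^{\imath0}\U_\bullet^+$. Hence:
\begin{itemize}
\item[(P)] The lowest term of a nonzero element of $\Ui$ lies in $\U^-\U^{\imath0}\U_\bullet^+$. In particular it has height at most $0$.
\end{itemize}

\begin{proposition}[{\cite{AV22}, \cite[\S3]{WZ23}}]\label{prop:Up}
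Let $J=\I$ or $J=\I_{\bullet,i}$. There is a unique series $\Up_J=\sum_{\mu\in\N J}\Up_J^\mu$, with $\Up_J^\mu\in\U^+_\mu$ and $\Up_J^0=1$, which commutes with $\U_\bullet\U^{\imath0}$ and satisfies
\[
\bB_k\Up_J=\Up_J\big(\bF_k+\vs_{\tau k}K_kT_{\bw}^{-1}(\bE_{\tau k})\big)\qquad(k\in J\cap\wI).
\]
\end{proposition}

These equations are homogeneous for the grading by $\Z\I/(1-\theta)\Z\I$. So $\Up_J^\mu=0$ unless $\mu\in(1-\theta)\Z\I$. A nonzero such $\mu\in\N\I$ has positive even height. Write $\Up=\Up_\I$ and $\Up_i=\Up_{\I_{\bullet,i}}$.

\subsection{Relative braid group action}\label{sec:braid}
The $\bs_i$ generate the relative Weyl group $W^\circ$, with longest element $\bbw_0=w_0\bw$. For $j\in\bI$ we put $\bs_j=s_j$, $\TT_j=T_j$ and $\Up_j=1$. For all $i\in\I$ and $\mu\in Y^\imath$ one has $\TT_i(K_\mu)=K_{\bs_i\mu}$ \cite[\S2.4]{SZ25}.

\begin{proposition}[{\cite[Theorems B and E, \S2, \S9]{WZ23}}]\label{prop:WZ}
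For $\Ui_\diamond$, put $g_i=\Up_iT_{\bs_i}^{-1}\in\hU$.
\begin{itemize}
\item[(1)] We have $\TT_i^{-1}(x)=g_ixg_i^{-1}$ for $x\in\Ui_\diamond$.
\item[(2)] For each reduced expression $\bbw_0=\bs_{i_1}\cdots\bs_{i_r}$ in $W^\circ$, we have $g_{i_1}\cdots g_{i_r}=\Up T_{\bbw_0}^{-1}$.
\item[(3)] The symmetries of $\Ui$ are transported from $\Ui_\diamond$ by an isomorphism $\phi:\Ui_\diamond\to\Ui$ which is the identity on $\U_\bullet$ and satisfies
\[
\phi(\bB_i)=\xi_i\bB_i,\qquad \phi(K_{\tau i}K_i^{-1})=-c_i\xi_i^2\,K_{\tau i}K_i^{-1}\qquad(i\in\wI).
\]
Here $\xi_i=\xi_{\tau i}$ is a fixed fourth root of $c_ic_{\tau i}$, equal to $1$ outside type $\mathrm{AIV}$.
\end{itemize}
\end{proposition}

Part (2) is the factorization conjectured by Dobson and Kolb \cite{DK19}, after applying the anti-involution of $\U$ which fixes all $\bE_i$ and $\bF_i$.

Define $h_c,z,z'\in H$ by requiring that $\alpha_j$ be trivial on them for $j\in\bI$, and that
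\[
\alpha_i(h_c)=-c_{\tau i},\qquad\alpha_i(z)=\xi_i,\qquad\alpha_i(z')=-c_i\xi_i^2\qquad(i\in\wI).
\]
Every $\bs_i$ fixes $z'$. Indeed $\delta_i(z')=1$ in type AIV, and otherwise $z'$ is killed by all simple roots occurring in $\bs_i$. Put
\begin{equation}\label{eq:tT}
\tT_i=z^{-1}T_{\bs_i}z\in\hU,\qquad n_i=z\,\dot\bs_i\,z^{-1}\in G .
\end{equation}
Thus $\tT_i=\delta_i^\vee(\xi_i^{-2})T_{\bs_i}$ in type AIV, and $\tT_i=T_{\bs_i}$ otherwise. In particular $\tT_i^{\pm1}$ is $\A_0$-integral.

\subsection{Semi-classical limits}
A bar over an element denotes its specialization at $q^{1/2}=1$, with scalars extended to $\C$. The specialized algebras are $\U_1$ and $\Ui_1$. On modules, $T_i$ specializes to $\dot s_i$. Let $\top$ be the anti-involution of $G$ which fixes $H$ and exchanges $x_i(a)$ and $y_i(a)$.

The group $G^*$ consists of the pairs $(b_+,b_-)=(u_+h,h^{-1}u_-)$ with $u_\pm\in U^\pm$ and $h\in H$. Let $x_{\beta_k},y_{\beta_k}$ be the conjugates of $x_{i_k},y_{i_k}$ by $\dot s_{i_1}\cdots\dot s_{i_{k-1}}$. The isomorphism $\U_1\cong\C[G^*]$ of \cite[\S12]{DCP93} is given by $\ov{K_\mu}=\mu(h)$ and
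\[
u_+=x_{\beta_m}(-\ov{E_{\beta_m}})\cdots x_{\beta_1}(-\ov{E_{\beta_1}}),\qquad
u_-=y_{\beta_1}(-\ov{F_{\beta_1}})\cdots y_{\beta_m}(-\ov{F_{\beta_m}}).
\]
The minus signs are not displayed in \cite[\S2.6]{SZ25}. With our choice of $\dot s_i$ they make the isomorphism respect coproducts. By \eqref{eq:Theta}, these formulas say that
\begin{equation}\label{eq:Rbar}
\ov{\cR}(b_+,b_-)=b_-^\top,\qquad\ov{\cR_{21}}(b_+,b_-)=(b_+^{-1})^\top .
\end{equation}

Let $\theta$ also denote the involution of $G$ which acts on $H$ through $\theta$, fixes $e_j,f_j$ for $j\in\bI$, and sends $f_i$ to $c_i\Ad(\dot w_\bullet)e_{\tau i}$ for $i\in\wI$. Let $K^\perp$ be the identity component of $\{(b_+,b_-)\in G^*\mid b_-=\theta(b_+)\}$, and $\X=K^\perp\backslash G^*$. Then $\Ui_1=\C[\X]$ by \cite{So24}; we recover this in Proposition \ref{prop:psi}. The Poisson automorphism $\sigma_i^\imath$ of $\X$ is defined by $(\sigma_i^\imath)^*=\ov{\TT_i}$.

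\section{The tensor $K$-matrix and relative braid group symmetries}\label{sec:K}

In this section we show that the coefficients of $\bS$ generate the integral form, and then compute $\TT_i$ on them.

\subsection{The automorphism $\vt$}\label{sec:vt}
The construction follows \cite{BK19,AV22}. Put $Q(\mu)=(\mu,\mu+\theta\mu)/2$, and regard $q^Q$ as a function of the weight. Define
\begin{equation}\label{eq:vt}
\vt=\Ad(\mathsf k)\circ\tau\tau_0\circ\Ad(h_c),\qquad \mathsf k=T_{w_0}^{-1}T_{\bw}^{-1}q^{-Q}.
\end{equation}
This is an automorphism of $\hU$, of $\U$ and of $\dU_\A$, and $\vt(K_\mu)=K_{\theta\mu}$. Put
\begin{equation}\label{eq:N}
N=\Pi^{-1}\,\Theta_{\bullet,21}\,(\Pi^\vt)^{-1}
=\sum_{\bb\text{ black}}\ \sum_\mu\kappa'_\bb\,K_{|\bb|-\mu}E^\bb K_{-\theta\mu}\otimes\bF^{(\bb)}1_\mu ,
\end{equation}
where $|\bb|$ is the weight of $E^\bb$. The operators $N^{\pm1}$ are $\A$-integral, with coefficients in $\U^{\imath0}\U_\bullet^+$.

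\begin{lemma}\label{lem:vt}
The automorphism $\vt$ fixes $\U_\bullet\U^{\imath0}$ pointwise. For $i\in\wI$ and $u\in\U$,
\begin{gather}
\vt(\bF_i)=\vs_{\tau i}K_iT_{\bw}^{-1}(\bE_{\tau i}),\qquad\vt\big(\vs_iT_{\bw}(\bE_{\tau i})K_i^{-1}\big)=\bF_i,\label{eq:vtB}\\
\ov\Delta(\vt u)\,N=N\,(\vt\otimes\vt)\Delta(u).\label{eq:vtD}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:Tw0} for $\U$ and for $\U_\bullet$, the map $T_{w_0}^{-1}T_{\bw}^{-1}\tau\tau_0$ acts as follows, for $i\in\wI$ and $j\in\bI$:
\begin{align*}
\bF_i&\mapsto-T_{\bw}^{-1}(\bE_{\tau i})K_{-\theta\alpha_i},&
T_{\bw}(\bE_{\tau i})K_i^{-1}&\mapsto-K_i^{-1}\bF_iK_{-\theta\alpha_i},\\
\bF_j&\mapsto K_j^{-1}\bF_jK_j^{-1},&\bE_j&\mapsto K_j\bE_jK_j .
\end{align*}
If $u$ has weight $\mu$, then $\Ad(q^{-Q})u=q^{Q(\mu)}K_{-\mu-\theta\mu}u$. This gives the first assertion and \eqref{eq:vtB}.

Let $\omega$ be the Chevalley involution. By \eqref{eq:Tw0}, $(T_{w_0}^{-1}\tau_0)^{\otimes2}$ agrees with $\Ad(\Pi^{-1})\circ(\omega\otimes\omega)$ on $\U^-_{-\nu}\otimes\U^+_\nu$. Hence $(T_{w_0}^{-1})^{\otimes 2}$ sends $\Theta_\bullet$ to $\Pi^{-1}\Theta_{\bullet,21}\Pi$. Also $\Delta(q^{-Q})=\Pi^{-1}(\Pi^\vt)^{-1}(q^{-Q}\otimes q^{-Q})$. Now \eqref{eq:DT} gives $\Delta(\mathsf k)=\Theta N(\mathsf k\otimes\mathsf k)$. Since $\tau\tau_0\circ\Ad(h_c)$ respects $\Delta$, \eqref{eq:vtD} follows from \eqref{eq:R}.
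\end{proof}

For $J$ as in Proposition \ref{prop:Up}, let $\Ui_J$ be generated by $\U_\bullet\U^{\imath0}$ and the $\bB_k$ with $k\in J$. By Lemma \ref{lem:vt},
\begin{equation}\label{eq:UpJ}
x\Up_J=\Up_J\vt(x)\qquad(x\in\Ui_J).
\end{equation}
Consider the algebra
\[
\cC=\{x\in\hU\mid x\Up=\Up\vt(x)\}.
\]
It contains $\Ui$, and the projection $1_\zeta$ onto the weights in any coset $\zeta$ of $(1-\theta)\Z\I$.

\begin{lemma}\label{lem:Upint}
The series $\Up$ is $\A$-integral.
\end{lemma}

\begin{proof}
We adapt the argument of \cite{BW21} to our parameters. Extend scalars, and put $R=\Z[\sqrt{-1}][q^{\pm1/4}]$. We claim that for $i\in\I$ and $r\ge0$ there is an $R$-integral $x_{i,r}\in\cC$ equal to $\bF_i^{(r)}$ plus operators of larger height.

For $i\in\bI$ take $\bF_i^{(r)}$. If $i\in\wI$ and $\tau i\ne i$, the two summands of $\bB_i$ commute up to $q_i^2$. So $\bB_i^r/[r]_i!$ works, by the $q$-binomial theorem. If $i\in\wI$ and $\tau i=i$, we use the $\imath$divided powers of \cite[\S5]{BW21}. They are integral operators with lowest term $\bF_i^{(r)}$, and on each $1_\zeta$ they are polynomials in $\bB_i$ and elements of $\U_\bullet$. They are defined for a parameter in $\pm q^\Z$. Its ratio to $\vs_i$ is the square of a unit of $R$, so conjugation by a character $\Z\I\to R^\times$ carries them to our parameter, up to units. This proves the claim.

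Let $\eta$ be the highest weight vector of $V(\lambda)$. By descending induction on height, $V(\lambda)_R$ is spanned by the vectors $x\eta$, where $x$ is a product of elements $x_{i,r}$. As $\Up\eta=\eta$, we have $\Up^{-1}x\eta=\vt(x)\eta\in V(\lambda)_R$. Thus $\Up^{-1}$ preserves $V(\lambda)_R$. So does $\Up$, because it is unipotent. By (L), the coordinates of $\Up$ in the basis $\bE^{(\ba)}$ lie in $R$. By uniqueness they also lie in $\mathbb Q(q^{1/2})$, hence in $\A$.
\end{proof}

\subsection{The tensor $K$-matrix}
Define
\[
\bS=\cR\,(1\otimes\Up)\,\cR_{21}^\vt,\qquad\Theta^\imath=\bS N^{-1}.
\]
Both are $\A$-integral by Lemma \ref{lem:Upint}.

\begin{lemma}\label{lem:inter}
Let $x\in\hU$, and suppose that the coefficients of $\Delta(x)$ lie in $\cC$. Then $\Delta(x)\bS=\bS\,\Delta(x)^\vt$. This applies to every $x\in\Ui$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Delta^{\rm op}(x)(1\otimes\Up)=(1\otimes\Up)\Delta^{\rm op}(x)^\vt$. Combine it with $\Delta(x)\cR=\cR\Delta^{\rm op}(x)$ and $\Delta^{\rm op}(x)^\vt\,\cR^\vt_{21}=\cR^\vt_{21}\Delta(x)^\vt$.
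\end{proof}

Put $\Delta'(x)=N\Delta(x)^\vt N^{-1}$, so that $\Delta(x)\Theta^\imath=\Theta^\imath\Delta'(x)$ for $x\in\Ui$. Since $\vt$ fixes the coefficients of $N$, \eqref{eq:vtD} gives
\begin{equation}\label{eq:Dprime}
(\vt\otimes\id)\Delta'(x)=\ov\Delta(\vt x).
\end{equation}
Let $J=\I$ or $\I_{\bullet,i}$, and $k\in J$. By definition, $\Delta'(\bB_k)$ has coefficients in $\Ui_J$. Together with \eqref{eq:DB}, \eqref{eq:vtB} and \eqref{eq:Dprime}, this shows that
\begin{equation}\label{eq:shape}
\Delta(\bB_k),\ \Delta'(\bB_k)\in1\otimes\bF_k+\Ui_J\otimes\U^0\U_J^+ .
\end{equation}

\begin{lemma}\label{lem:uniq}
There is at most one series $X=\sum_{\mu\in\N J}X_\mu$, with $X_\mu\in\hU\otimes\U_\mu^+$ and $X_0=1$, such that $\Delta(\bB_k)X=X\Delta'(\bB_k)$ for all $k\in J$. Its coefficients lie in $\Ui$.
\end{lemma}

\begin{proof}
Take the component of weight $\mu-\alpha_k$ in the second factor. By \eqref{eq:shape}, it expresses $[1\otimes\bF_k,X_\mu]$ through the $X_\nu$ with $\nu\le\mu-\alpha_k$, multiplied on either side by elements of $\Ui\otimes\U$. For $0\ne\mu\in\N J$, the map $y\mapsto([\bF_k,y])_{k\in J}$ is injective on $\U_\mu^+$ \cite[1.2.15, 3.1.6]{Lus93}. Both assertions follow by induction on $\mu$.
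\end{proof}

\begin{proposition}\label{prop:gauss}
We have $\Theta^\imath=\sum_\ba\kappa_\ba\,B_\ba\otimes\bE^{(\ba)}$, where $B_\ba\in\Ui_\A$ has lowest term $F^\ba$. Moreover $\Theta^\imath_{\bI}=\Theta_\bullet$, and for $J=\I_{\bullet,i}$,
\begin{equation}\label{eq:trunc}
\Theta^\imath_J=\Delta(\Up_J)\,\Theta_J\,(\Up_J^{-1}\otimes1).
\end{equation}
\end{proposition}

\begin{proof}
Let $J=\I$ or $\I_{\bullet,i}$, and $w=w_J\bw$. Then $T_{w_J}=T_wT_{\bw}=T_{\bw}T_w$, and $T_w$ acts on $\U_\bullet$ by a diagram automorphism. So \eqref{eq:DT} gives
\begin{equation}\label{eq:DTr}
\Delta(T_w^{-1})=\Theta_J\Theta_\bullet^{-1}\,(T_w^{-1}\otimes T_w^{-1}).
\end{equation}
Take $J=\I$ and expand $\Delta(T_{\bw}^{-1})\Delta(T_w^{-1})$. We find that $(T_{\bw}^{-1})^{\otimes2}$ sends $\Theta\Theta_\bullet^{-1}$ to $\Theta_\bullet^{-1}\Theta$. Hence a coefficient $y$ of $\Theta\Theta_\bullet^{-1}$ of weight $-\beta$ satisfies $T_{\bw}^{-1}(y)\in\U^-$. By \eqref{eq:Tw0} and the formula for $\Ad(q^{-Q})$, we get $\vt(y)\in K_\beta\U^+_{-\theta\beta}$. The truncation of $\Theta\Theta_\bullet^{-1}$ to $\bI$ is $1$, so every nonzero $\beta$ which occurs has positive height.

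Write $\cR_{21}^\vt=(\Theta\Theta_\bullet^{-1})_{21}^\vt\,\Pi N$, and move the factor $\Pi^{-1}$ of $\cR$ to the right. This gives
\begin{equation}\label{eq:three}
\Theta^\imath=\Theta\cdot\Big(\sum_\mu K_{-\mu}\otimes\Up^\mu\Big)\cdot\Theta',\qquad
\Theta'\in1+\prod_{\beta}\U^+_\beta K_{\theta\beta}\otimes\U^+_{-\theta\beta},
\end{equation}
where $\beta$ has positive height. In the last two factors, each term other than $1$ has total weight of positive height. Thus $\Theta^\imath$ has the stated form, with $B_\ba\in\U$ of lowest term $F^\ba$, and $\Theta^\imath_{\bI}=\Theta_\bullet$. We have $B_\ba\in\Ui$ by Lemma \ref{lem:uniq}, and $B_\ba\in\U_\A$ by integrality and (L).

Both sides of \eqref{eq:trunc} solve the equations of Lemma \ref{lem:uniq}. For the left side, truncate the equations for $\Theta^\imath$, using \eqref{eq:shape}. For the right side, \eqref{eq:UpJ}, \eqref{eq:R} and \eqref{eq:Dprime} give
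\begin{align*}
\Delta(\bB_k)\Delta(\Up_J)\Theta_J(\Up_J^{-1}\otimes1)
&=\Delta(\Up_J)\Theta_J\cdot(\vt\otimes\id)\Delta'(\bB_k)\cdot(\Up_J^{-1}\otimes1)\\
&=\Delta(\Up_J)\Theta_J(\Up_J^{-1}\otimes1)\,\Delta'(\bB_k).\qedhere
\end{align*}
\end{proof}

Write $B_{\beta_k}$ for $B_\ba$ when $\ba$ is the $k$th unit vector. Then $B_{\alpha_i}=B_i$. Indeed, by \eqref{eq:three} the difference is an element of $\Ui$ of height $1$, which vanishes by (P).

\subsection{PBW bases and generators}\label{sec:PBW}

\begin{theorem}\label{thm:basis}
Let $\A\subset R\subset\C(q^{1/2})$ be a ring. The elements
\begin{equation}\label{eq:basis}
B_\ba K_\mu E^\bb\qquad(\ba\in\N^m,\ \mu\in Y^\imath,\ \bb\text{ black})
\end{equation}
form an $R$-basis of $\Ui_R$. The same holds with $B_{\beta_m}^{a_m}\cdots B_{\beta_1}^{a_1}$ in place of $B_\ba$. The $R$-algebra $\Ui_R$ is generated by the $K_\mu$ with $\mu\in Y^\imath$ and the coefficients of $\bS$ in weight bases of the lattices $V(\lambda)_\A$.
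\end{theorem}

\begin{proof}
In either family the lowest terms are the $F^\ba K_\mu E^\bb$. These form an $R$-basis of $\U_R\cap\U^-\U^{\imath0}\U_\bullet^+$, which gives linear independence. Let $0\ne x\in\Ui_R$. By (P), we can cancel its lowest term by subtracting an $R$-combination of the family. The least height increases at each step, and by (P) we reach $0$.

Order a weight basis by decreasing weights. In $\bS=\Theta^\imath N$, the first factor is upper unitriangular. The second is lower triangular, with diagonal entries $K_{-\mu-\theta\mu}$. By Gaussian elimination, the entries of both factors are polynomials over $\Z$ in the entries of $\bS$ and the $K_{\pm(\mu+\theta\mu)}$. By (L) and \eqref{eq:N}, these entries together with the $K_\mu$ generate all the elements \eqref{eq:basis}.
\end{proof}

The lowest terms also show that $\Ui_R\to\U_R$ stays injective under any specialization, and that (P) remains true there.

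\subsection{The closed formula}
Define
\begin{equation}\label{eq:Xi}
\Xi_i=\Theta^\imath_{\I_{\bullet,i}}\Theta_\bullet^{-1}\quad(i\in\wI),\qquad\Xi_j=\Theta_{\{j\}}\quad(j\in\bI).
\end{equation}
These operators are unipotent and $\A$-integral, with coefficients in $\Ui$.

\begin{theorem}\label{thm:formula}
For every $i\in\I$ we have $\vt(\tT_i)=\tT_i$ and
\[
(\TT_i^{-1}\otimes\Ad\tT_i^{-1})(\bS)=\Xi_i^{-1}\,\bS\,\Xi_i^\vt .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the algebra $\Ui_\diamond$.} Here $h_c=z=1$. Conjugation by $T_{w_0}$ sends $T_{\bs_i}$ to $T_{\bs_{\tau_0i}}$, conjugation by $T_{\bw}$ sends it to $T_{\bs_{\tau i}}$, and $Q$ is $\bs_i$-invariant. So $\vt(T_{\bs_i})=T_{\bs_i}$.

We claim that $g_i\in\cC$. For $i\in\bI$ this holds because $T_i$ commutes with $\Up$. Let $i\in\wI$, and put $\mathsf g=\Up T_{\bbw_0}^{-1}$. Write $\bbw_0=\bs_iw=w\,\bs_{\tau_0i}$. Applying Proposition \ref{prop:WZ}(2) to both expressions gives $g_i\mathsf g=\mathsf g\,g_{\tau_0i}$. Now
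\begin{equation}\label{eq:garside}
\Up\mathsf k=\mathsf g\,T_{\bw}^{-2}q^{-Q}.
\end{equation}
Both $T_{\bw}$ and $q^Q$ commute with $g_{\tau_0i}$, since $\Up_{\tau_0i}$ commutes with $\U_\bullet$ and its weights satisfy $\theta\mu=-\mu$. By the uniqueness in Proposition \ref{prop:Up}, $g_{\tau_0i}=\tau\tau_0(g_i)$. Therefore
\[
g_i\Up\mathsf k=\Up\mathsf k\cdot\tau\tau_0(g_i)=\Up\,\vt(g_i)\,\mathsf k,
\]
which is the claim.

Next, \eqref{eq:DTr} and \eqref{eq:trunc} for $i\in\wI$, and \eqref{eq:DT} for $i\in\bI$, give
\[
\Delta(g_i)=\Xi_i\,(g_i\otimes T_{\bs_i}^{-1}).
\]
So the coefficients of $\Delta(g_i)$ lie in $\Ui_\diamond\,g_i\subset\cC$. By Lemma \ref{lem:inter},
\[
\Xi_i\,(g_i\otimes T_{\bs_i}^{-1})\,\bS=\bS\,\Xi_i^\vt\,(g_i\otimes T_{\bs_i}^{-1}).
\]
By Proposition \ref{prop:WZ}(1), this is the required formula.

\emph{Step 2: transport to $\Ui$.} Mark the objects of Step 1 with $\diamond$. Put $\Phi=\phi\otimes\Ad z^{-1}$ and $\vt'=\Ad(z^{-1})\circ\vt_\diamond\circ\Ad(z)$. We have
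\[
\Phi\circ\Delta=\Delta\circ\phi,\qquad\Phi(N)=N(1\otimes z'),\qquad\vt=\Ad(z')\circ\vt' .
\]
The first identity follows from \eqref{eq:DB}, and the second from \eqref{eq:N}. In the third, both sides have the form $\vt_\diamond\circ\Ad(h)$ with $h\in H$, fix $\U_\bullet$, and send $\bF_i$ to $-c_{\tau i}\vt_\diamond(\bF_i)$ for $i\in\wI$.

It follows that $\Phi\circ\Delta'_\diamond=\Delta'\circ\phi$. Hence $\Phi(\Theta_\diamond^\imath)=\Theta^\imath$ by Lemma \ref{lem:uniq}. Consequently $\Phi(\bS_\diamond)=\bS(1\otimes z')$ and $\Phi(\Xi_{i,\diamond})=\Xi_i$. Apply $\Phi$ to the formula of Step 1. Since $\bs_i$ fixes $z'$, we get
\[
(\TT_i^{-1}\otimes\Ad\tT_i^{-1})(\bS)\,(1\otimes z')=\Xi_i^{-1}\bS\,(1\otimes z')\,\Xi_i^{\vt'}=\Xi_i^{-1}\bS\,\Xi_i^\vt\,(1\otimes z').
\]
Finally, both $\vt'$ and $\Ad(z')$ fix $\tT_i$.
\end{proof}

\begin{theorem}\label{thm:int}
Each $\TT_i$ restricts to an automorphism of $\Ui_{\A_0}$.
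\end{theorem}

\begin{proof}
By Theorem \ref{thm:formula}, $\TT_i^{-1}$ maps the generators in Theorem \ref{thm:basis} into $\Ui_{\A_0}$. It remains to prove surjectivity.

On $\Ui_\diamond$, \eqref{eq:UpJ} says that $\Ad(\Up\mathsf k)=\tau\tau_0$. As $q^Q$ commutes with $\Up\mathsf k$, \eqref{eq:garside} gives
\begin{equation}\label{eq:long}
\TT_{\bbw_0}^{-1}\,T_{\bw}^{-2}=T_{\bw}^{-2}\,\TT_{\bbw_0}^{-1}=\Ad(q^Q)\circ\tau\tau_0\qquad\text{on }\Ui_\diamond .
\end{equation}
The right side is an automorphism of $\U_\A$. The left side is a product of maps $\TT_k^{-1}$ with $k\in\I$, and any given $\TT_i^{-1}$ can be made its leftmost factor. So $\TT_i^{-1}$ is surjective on $\Ui_{\diamond,\A}$.

Since $\Phi(\Theta_\diamond^\imath)=\Theta^\imath$, the map $\phi$ matches the bases \eqref{eq:basis} up to eighth roots of unity. Hence the endomorphism $\TT_i^{-1}$ of $\Ui_{\A_0}$ becomes bijective after the free ring extension $\A_0\subset\A[e^{\pi\sqrt{-1}/4}]$. It is therefore bijective.
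\end{proof}

\section{Braid group symmetries on $K^\perp\backslash G^*$}\label{sec:geom}

We now specialize Theorem \ref{thm:formula} at $q^{1/2}=1$.

\subsection{The embedding $\psi$}
Let $H_\circ\subset H$ be the subtorus on which $Y^\imath$ is trivial, so that $H^\imath=H/H_\circ$. Let $U_P^+$ be the unipotent radical of the positive parabolic subgroup of type $\bI$. As $B^+\cap\theta(B^-)=HU_P^+$, we have
\[
K^\perp=\{(b,\theta b)\mid b\in H_\circ U_P^+\}.
\]
So each $x\in\X$ has a representative $(hu_\bullet,\,h^{-1}\mathsf u)$ with $u_\bullet\in U_\bullet^+$ and $\mathsf u\in U^-$. The map $x\mapsto(u_\bullet,hH_\circ,\mathsf u)$ is an isomorphism $\X\cong U_\bullet^+\times H^\imath\times U^-$. In these coordinates
\begin{equation}\label{eq:S}
t(x)=hH_\circ,\qquad S(x)=\theta(b_+)^{-1}b_-=u_\bullet^{-1}\,(h\,\theta(h))^{-1}\,\mathsf u .
\end{equation}
For $i\in\I$, write $\mathsf u=\mathsf u'\mathsf u_i$ with $\mathsf u'\in U^-\cap n_iU^-n_i^{-1}$ and $\mathsf u_i\in U_i^-$.

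\begin{proposition}\label{prop:psi}
The map $\psi=(t,S)$ is a closed embedding. The automorphism $\vt$ specializes to $\theta$, and
\[
\ov\Up=1,\qquad\ov\bS=S^\top,\qquad\ov{\Theta^\imath}=\mathsf u^\top,\qquad\ov{\Xi_i}=\mathsf u_i^\top .
\]
In particular $\Ui_1=\C[\X]$.
\end{proposition}

\begin{proof}
The element $h\theta(h)$ depends only on $t$. The automorphism $(t,g)\mapsto(t,h\theta(h)g)$ of $H^\imath\times G$ turns $\psi$ into an isomorphism onto the closed subvariety $H^\imath\times U_\bullet^+U^-$.

The element $\dot w_\bullet^2$ acts on $e_{\tau i}$ by $(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}=c_ic_{\tau i}$, where $2\rho^\vee_\bullet$ is the sum of the positive coroots of $\bI$. So Lemma \ref{lem:vt} shows that $\vt$ specializes to $\theta$. By \eqref{eq:vt}, $\theta$ commutes with $\top$. Both $\bB_i$ and $\vt(\bB_i)$ specialize to $f_i+\theta(f_i)$ for $i\in\wI$, and to $f_i$ for $i\in\bI$. Thus $\ov\Up$ commutes with these operators. They generate each simple $\g$-module from its highest weight vector, which $\ov\Up$ fixes. Hence $\ov\Up=1$.

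Now \eqref{eq:Rbar} gives $\ov\bS=S^\top$. By uniqueness of the Gauss decomposition and \eqref{eq:S}, we get $\ov{\Theta^\imath}=\mathsf u^\top$ and $\ov N=(u_\bullet^{-1}(h\theta(h))^{-1})^\top$. Truncation to $J$ corresponds to the projection $p_J:U^-\to U^-_J$. We have $p_{\I_{\bullet,i}}(\mathsf u)=p_{\bI}(\mathsf u)\,\mathsf u_i$ for $i\in\wI$, and $p_{\{j\}}(\mathsf u)=\mathsf u_j$ for $j\in\bI$. This gives $\ov{\Xi_i}$. By Theorem \ref{thm:basis}, $\Ui_1$ is generated by the regular functions of $u_\bullet$, $t$ and $\mathsf u$.
\end{proof}

\subsection{The geometric description of $\sigma_i^\imath$}

\begin{theorem}\label{thm:geom}
Let $x\in\X$ and $\psi(x)=(t,S)$. For every $i\in\I$ we have $\theta(n_i)=n_i$ and
\begin{equation}\label{eq:geom}
\psi\big((\sigma_i^\imath)^{-1}x\big)=\big(\bs_it,\ \theta(n_i\mathsf u_i)\,S\,(n_i\mathsf u_i)^{-1}\big).
\end{equation}
Let $i\in\wI$, and write $S=uS'$ with $u\in U_i^-$ and $S'\in P^-\cap n_iP^-n_i^{-1}$. Then
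\begin{equation}\label{eq:geom2}
\psi(\sigma_i^\imath x)=\big(\bs_it,\ n_i^{-1}S'\theta(u)\,n_i\big).
\end{equation}
Moreover $g=\theta(u)n_i$ is the only element of $U_i^+n_i$ such that $\theta(g)^{-1}Sg\in P^-$.
\end{theorem}

\begin{proof}
The operator $\tT_i$ specializes to $(n_i^{-1})^\top$. So Theorem \ref{thm:formula} and Proposition \ref{prop:psi} give $\theta(n_i)=n_i$ and
\[
n_i^\top\,S\big((\sigma_i^\imath)^{-1}x\big)^\top(n_i^{-1})^\top=(\mathsf u_i^{-1})^\top S^\top\theta(\mathsf u_i)^\top .
\]
Transposing, and using $\TT_i(K_\mu)=K_{\bs_i\mu}$, we obtain \eqref{eq:geom}.

Let $i\in\wI$ and $P'=P^-\cap n_iP^-n_i^{-1}$. Multiplication identifies both $U_i^-\times P'$ and $P'\times U_i^-$ with $P^-$. The element $n_i$ normalizes $P'$, and both $\Ad(n_i)$ and $\theta$ exchange $U_i^+$ and $U_i^-$. Write $S(\sigma_i^\imath x)=S''u''$ with $S''\in P'$ and $u''\in U_i^-$. By \eqref{eq:S}, $u''$ is the factor $\mathsf u_i$ of the point $\sigma_i^\imath x$. Applying \eqref{eq:geom} to this point gives
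\[
S=n_i\theta(u'')n_i^{-1}\cdot n_iS''n_i^{-1}.
\]
The two factors must be $u$ and $S'$, and \eqref{eq:geom2} follows.

Finally, let $g=u_+n_i$ with $u_+\in U_i^+$. Since $U_i^+\subset n_iP^-n_i^{-1}$, we have $\theta(g)^{-1}Sg\in P^-$ if and only if $\theta(u_+)^{-1}S\in P'$. This means that $\theta(u_+)=u$.
\end{proof}

\begin{remark}
If $\bI=\emptyset$, the embedding $\X\to G^*$ of \cite{SZ25} is $x\mapsto(\theta(S)^{-1},S)$. The automorphism $\sigma_{\bs_i}$ of $G^*$ multiplies both components on the left by an element of $\dot\bs_i^{-1}U_i^-$, and on the right by an element of $U_i^+\dot\bs_i$ \cite[\S2.6]{SZ25}. These elements are determined by the condition that the result lie in $G^*$. So they are $\theta(g)^{-1}$ and $g$, and we recover the commutative diagram of \cite[Theorem 3]{SZ25}.
\end{remark}

That theorem realizes $\X$ as a component of the fixed locus of an anti-involution of $G^*$. This requires $K^\perp$ to be the fixed group of an involution, which is impossible in all remaining cases.

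\begin{proposition}\label{prop:nogo}
If $\bI\ne\emptyset$, no involution of $\operatorname{Lie}G^*$ has fixed subalgebra $\operatorname{Lie}K^\perp$.
\end{proposition}

\begin{proof}
Such an involution fixes $\mathfrak h_\circ=\operatorname{Lie}H_\circ$. So it preserves the centralizer $\mathfrak c=\mathfrak h\oplus\mathfrak n_\bullet^+\oplus\mathfrak n_\bullet^-$ of $\mathfrak h_\circ$ in $\operatorname{Lie}G^*$. As $\mathfrak c\cap\operatorname{Lie}K^\perp=\mathfrak h_\circ$, it acts by $-1$ on the Lie algebra $\mathfrak c/\mathfrak h_\circ$, which is therefore abelian. But $[\mathfrak h,\mathfrak n_\bullet^+]=\mathfrak n_\bullet^+\neq0$.
\end{proof}

\begin{example}
In type AII we have $G=PGL_{2n}$ and $\theta(g)=\dot w_\bullet^{-1}(g^{-1})^\top\dot w_\bullet$. The matrix $M=\dot w_\bullet S$ is block lower triangular, with blocks $M_{kl}$ of size $2$. For the white node $2k$, Theorem \ref{thm:geom} says that $\sigma_{2k}^\imath$ acts by $M\mapsto g^\top Mg$. Here $g$ is the identity outside the blocks $k,k+1$, where it equals
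\[
\begin{pmatrix}-(M_{k+1,k}M_{kk}^{-1})^\top&1\\1&0\end{pmatrix}.
\]
Compare the braid group action on bilinear forms in \cite{CM13}.
\end{example}

\section{Braid group symmetries at roots of unity}\label{sec:root}

Let $v\in\C$ be a root of unity. A subscript $v$ denotes the specialization $q^{1/2}\mapsto v$ of a form over $R=\C[q^{\pm1/2}]$.

\subsection{The Frobenius subalgebra}
For a root $\beta$, let $\ell_\beta$ be the order of the specialization of $q_\beta^2$. The lattice $\Lambda=\sum_i\Z\ell_{\alpha_i}\alpha_i$ is stable under $W$ and under diagram automorphisms. Hence $r\beta\in\Lambda$ if and only if $\ell_\beta\mid r$. Call $\ba\in\N^m$ \emph{divisible} if $\ell_{\beta_k}\mid a_k$ for all $k$. Define
\[
Z_v=\operatorname{span}\{F^\ba K_\mu E^\bb\mid\ba,\bb\text{ divisible},\ \mu\in\Lambda\},\qquad Z_v^\imath=\Ui_v\cap Z_v .
\]

Every finite-dimensional unital $\dU_v$-module is a quotient of the specialization of a lattice in a module \cite[31.2.7]{Lus93}. So integral operators act on it, and the identities of Section \ref{sec:K} hold there. We call it a \emph{Frobenius module} if its weights lie in $\Lambda$. Frobenius modules are closed under tensor products, duals, and twists by $\vt$ and by diagram automorphisms.

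We use Lusztig's Frobenius homomorphism $\dU_v\to\dU_v^*$ \cite[Chapter 35]{Lus93}; for the small orders excluded there, see \cite{Len16}. Here $\U^*$ is the quantum group of the root system $\{\ell_\beta\beta\}$. The homomorphism sends $\bE_i^{(r)}$ and $\bF_i^{(r)}$ to the divided powers of order $r/\ell_{\alpha_i}$ if this is an integer, and to $0$ otherwise.

\begin{lemma}\label{lem:Z}
On Frobenius modules, $\bE^{(\ba)}$ vanishes unless $\ba$ is divisible. The operators $\bE^{(\ba)}1_\mu$, with $\ba$ divisible and $\mu\in\Lambda$, are linearly independent on the class of Frobenius modules. The same holds for $\bF^{(\ba)}$. The space $Z_v$ is a subalgebra, stable under $\tau\tau_0$ and $\Ad(q^{\pm Q})$.
\end{lemma}

\begin{proof}
If $\ell_\beta\nmid r$, then for weight reasons $\bE_\beta^{(r)}$ vanishes on Frobenius modules and under the Frobenius homomorphism. So the $\bE^{(\ba)}$ with $\ba$ divisible map to a spanning set of the positive part of $\U^*_v$. Counting dimensions in each weight shows that this set is a basis. Finite-dimensional modules separate the elements of $\dU^*_v$, which gives the independence. The case of $\bF^{(\ba)}$ is the same.

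By \eqref{eq:Theta}, it follows that $Z_v=Z^\le Z^\ge$, where $Z^\le$ and $Z^\ge$ are spanned by the coefficients of $\cR$ and $\cR_{21}$, respectively, on Frobenius modules. This gives the stability under $\tau\tau_0$. The stability under $\Ad(q^{\pm Q})$ holds because $\theta\Lambda=\Lambda$. By quasitriangularity, $Z^\le$ and $Z^\ge$ are subalgebras, and $Z^\ge$ is also spanned by the coefficients of $\cR_{21}^{-1}$. Finally, read the Yang--Baxter equation
\[
\cR_{12}^{-1}\cR_{23}=\cR_{13}\cR_{23}\cR_{12}^{-1}\cR_{13}^{-1}
\]
with $\U_v$ in the middle factor and Frobenius modules in the outer ones. It gives $Z^\ge Z^\le\subset Z^\le Z^\ge$.
\end{proof}

\begin{theorem}\label{thm:any}
Let $v$ be any root of unity. The elements \eqref{eq:basis} with $\ba,\bb$ divisible and $\mu\in Y^\imath\cap\Lambda$ form a basis of $Z_v^\imath$. This algebra is generated by these $K_\mu$ and the coefficients of $\bS$ on Frobenius modules. For every $i\in\I$ we have $\TT_i(Z_v^\imath)=Z_v^\imath$.
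\end{theorem}

\begin{proof}
On a Frobenius module, $\cR$, $\cR_{21}^\vt$ and $N^{\pm1}$ have coefficients in $Z_v$, while $1\otimes\Up$ has scalar coefficients. So $\Theta^\imath$ has coefficients in $Z_v$. By Lemma \ref{lem:Z}, $B_\ba\in Z_v^\imath$ for divisible $\ba$. The space $Z_v$ is graded by weight. By (P), the lowest term of a nonzero element of $Z^\imath_v$ is thus a combination of the lowest terms of the proposed basis. The first two assertions now follow as in Theorem \ref{thm:basis}, with Lemma \ref{lem:Z} in place of (L).

On a Frobenius module, each factor on the right of \eqref{eq:main} has coefficients in $Z^\imath_v$. Hence $\TT_i^{-1}(Z_v^\imath)\subset Z_v^\imath$. All of this also holds for $\Ui_\diamond$. There \eqref{eq:long} and Lemma \ref{lem:Z} give surjectivity, as in Theorem \ref{thm:int}. Since $\phi$ matches the two bases up to scalars, surjectivity holds for $\Ui$ too.
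\end{proof}

\subsection{The quantum Frobenius map}
Now let $v$ have odd order $\ell$, prime to $3$ if $\g$ has a factor $G_2$. Then $\ell_\beta=\ell$ for all $\beta$. By \cite{DCKP92} and \cite[\S19]{DCP93}, $Z_v$ is central in $\U_v$ and is closed under the Poisson bracket induced by $[x,y]/(q^{1/2}-v)$. Up to a constant factor in this bracket,
\[
\Fr:\U_1\to Z_v,\qquad \ov{F_{\beta}}\mapsto F_\beta^\ell,\quad\ov{E_\beta}\mapsto E_\beta^\ell,\quad\ov{K_\mu}\mapsto K_{\ell\mu},
\]
is an isomorphism of Poisson algebras. The signs are normalized so that $\Fr$ commutes with Lusztig's symmetries.

If $i$ is of type AIV, let $\sgn_i$ be the automorphism of $\U_1$ which acts on weight $\mu$ by $(-1)^{\langle\delta_i^\vee,\mu\rangle}$. It preserves $\Ui_1$ and sends $\ov{B_i}$ to $-\ov{B_i}$.

\begin{theorem}\label{thm:frob}
We have $\Fr(\ov{B_\ba})=B_{\ell\ba}$ for all $\ba$, and $\Fr(\Ui_1)=Z_v^\imath$. On $\Ui_1$,
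\[
\TT_i\circ\Fr=
\begin{cases}
\Fr\circ\sgn_i\circ\TT_i&\text{if $i$ is of type $\mathrm{AIV}_n$, $n$ is odd, and $\ell\equiv3\bmod4$},\\
\Fr\circ\TT_i&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
For a $G$-module $V$, let $V^{[\ell]}$ be its pullback along the Frobenius homomorphism. On it, $T_i$ acts as $\dot s_i$, the function $q^Q$ acts as $1$, and $h\in H$ acts as $h^\ell$. Hence $\bE^{(\ell\ba)}$ and $\bF^{(\ell\ba)}$ act as $\ov{\bE^{(\ba)}}$ and $\ov{\bF^{(\ba)}}$, and $\vt$ induces $\theta$. By \eqref{eq:Theta}, each of $\cR$, $\cR_{21}^\vt$ and $N$ on $V^{[\ell]}$ is the image under $\Fr\otimes\id$ of its classical limit on $V$.

Let $\upsilon$ be the operator by which $\Up$ acts on $V^{[\ell]}$. Then
\begin{equation}\label{eq:SFr}
\bS_{V^{[\ell]}}=(\Fr\otimes\id)\big(\ov\cR\,(1\otimes\upsilon)\,\ov{\cR_{21}^\vt}\big).
\end{equation}
We show that $\upsilon=1$. Since $\ell$ is odd, the weights of $\upsilon-1$ as an operator on $V$ have positive even height. So $\upsilon$ does not affect the component of $\bS N^{-1}$ which raises the weights of $V$ by $\alpha_i$. As $B_{\alpha_i}=B_i$, comparing these components gives $\Fr(\ov{B_i})\in Z_v^\imath$.

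We now argue with Poisson generators, as in \cite{SZ26}. The algebra $Z_v^\imath$ is closed under the Poisson bracket, because its elements lift to $\Ui_R=\Ui\cap\U_R$. The Poisson algebra $\Ui_1$ is generated by the $\ov{B_i}$ ($i\in\I$), $\ov{E_j}$ ($j\in\bI$) and $\ov{K_\mu}$ ($\mu\in Y^\imath$) \cite[Proposition 3.5]{SZ25}. Hence $\Fr(\Ui_1)\subset Z_v^\imath$. By Theorems \ref{thm:basis} and \ref{thm:any}, the two sides have the same lowest terms, so they are equal.

The function on $G^*$ in the parentheses of \eqref{eq:SFr} is therefore left invariant under $K^\perp$. By \eqref{eq:Rbar}, its value at $(h,h^{-1})$ with $h\in H_\circ$ is $h^{-1}\upsilon h$. So $\upsilon$ commutes with $H_\circ$. A weight of positive height is nontrivial on $H_\circ$, and we conclude that $\upsilon=1$.

Thus $\bS$, $\Theta^\imath$, $\Xi_i$ and $\Xi_i^\vt$ on $V^{[\ell]}$ are the images under $\Fr\otimes\id$ of their classical limits. In particular $\Fr(\ov{B_\ba})=B_{\ell\ba}$. The operator $\tT_i$ acts on $V^{[\ell]}$ as $d$ times its classical limit. Here $d=1$ outside type AIV, while in type AIV$_n$
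\[
d=\delta_i^\vee\big(\xi_i^{-2(\ell-1)}\big)=\delta_i^\vee\big((-1)^{n(\ell-1)/2}\big).
\]
Comparing \eqref{eq:main} on $V^{[\ell]}$ with its classical limit on $V$, we obtain
\[
\big((\TT_i^{-1}\circ\Fr)\otimes\id\big)(\ov\bS)=\big((\Fr\circ\TT_i^{-1})\otimes\Ad d\big)(\ov\bS).
\]
If $d=\delta_i^\vee(-1)$, then $\theta(d)=d=d^{-1}$, and so $(\id\otimes\Ad d)(\ov\bS)=(\sgn_i\otimes\id)(\ov\bS)$. The coefficients of $\ov\bS$ and the $\ov{K_\mu}$ generate $\Ui_1$, and $\TT_i^{-1}$ commutes with $\Fr$ on the $\ov{K_\mu}$. Hence $\TT_i^{-1}\circ\Fr$ equals $\Fr\circ\TT_i^{-1}\circ\sgn_i$ in the first case of the theorem, and $\Fr\circ\TT_i^{-1}$ in the second. Taking inverses completes the proof.
\end{proof}

\begin{remark}
The algebra in \cite{SZ26} also contains $K_\mu$ for the $\theta$-fixed $\mu$ in the weight lattice. These satisfy $\TT_i(K_\mu)=K_{\bs_i\mu}$ and $\Fr(\ov{K_\mu})=K_{\ell\mu}$, so Theorem \ref{thm:frob} holds there without change. The exceptional sign can be seen directly. In type AIV$_n$ with $n$ odd, the formula for $\TT_i(B_i)$ contains a factor $\sqrt{-1}$ \cite[\S2.4]{SZ25}, and $\Fr(\ov{B_i})=B_i^\ell$. This factor is raised to the $\ell$th power in $\TT_i\circ\Fr$, but not in $\Fr\circ\TT_i$.
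\end{remark}

\end{document}
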